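\documentclass[a4paper,11pt]{report}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{define}{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}

\title{Hamiltonian Rainbow Paths and Long Rainbow Cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A subgraph of an edge colored graph is \emph{rainbow} if its edges have distinct colors. For every $n=2^k\geq 4$, Maamoun and Meyniel found a proper edge coloring of $K_n$ without a Hamiltonian rainbow path. We prove that for large $n$ there is no other such coloring. This determines the length of a longest rainbow path in every proper edge coloring of a large complete graph, and sharpens the recent bound of $n-1$ vertices due to Bowtell, Montgomery, M\"uyesser and Pokrovskiy.

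We also prove that for large $n$ there is always a rainbow cycle of length at least $n-3$, and that the same colorings are the only ones with no rainbow cycle of length exactly $n-3$.
\end{abstract}

\tableofcontents

\chapter{Introduction}

\section{Rainbow cycles and paths}

An edge coloring is \emph{proper} if edges with a common endpoint get different colors, and a subgraph is \emph{rainbow} if all its edges get different colors. In 1980, Hahn conjectured that a properly edge colored $K_n$ always has a Hamiltonian rainbow path. Maamoun and Meyniel~\cite{MM} gave the following counterexample. Take $(\Z/2\Z)^k$, with $k\geq 2$, as the vertex set, and give the edge $\{u,v\}$ the color $u+v$. A Hamiltonian rainbow path would use each nonzero element once as a color, and these elements sum to zero. But the colors on a path sum to the sum of its two ends, which is not zero. We call a coloring a \emph{Maamoun--Meyniel coloring} if it has this form up to renaming the vertices and colors.

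Andersen~\cite{And} conjectured that there is always a rainbow path on $n-1$ vertices. Gy\'arf\'as and Mhalla~\cite{GyM} obtained $(2n+1)/3$ vertices, and Gebauer and Mousset~\cite{GeM} raised this to $(3/4-o(1))n$. The bound was improved to $n-O(n^{3/4})$ by Alon, Pokrovskiy and Sudakov~\cite{APS}, and to $n-O(\sqrt n\log n)$ by Balogh and Molla~\cite{BM}. Recently, Bowtell, Montgomery, M\"uyesser and Pokrovskiy~\cite{BMMP} proved Andersen's conjecture for large $n$. They also showed that for large $n$ there is a Hamiltonian rainbow path whenever at least $n$ colors are used.

This leaves Hahn's problem open for the colorings with $n-1$ colors, the \emph{1-factorizations}, among which the counterexamples lie. Gould, Kelly, K\"uhn and Osthus~\cite{GKKO} proved that almost all 1-factorizations have a Hamiltonian rainbow path. Our main result identifies the exceptions.

\begin{thm}\label{thm:path}
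For all sufficiently large $n$, a proper edge coloring of $K_n$ has a Hamiltonian rainbow path if and only if it is not a Maamoun--Meyniel coloring.
\end{thm}

In particular, Hahn's conjecture is true for every large $n$ that is not a power of two.

For cycles, Akbari, Etesami, Mahini and Mahmoody~\cite{AEMM} conjectured that a proper edge coloring of $K_n$ with the fewest possible colors has a rainbow cycle of length at least $n-2$. The best bound that we know of is $n-C$ for an unspecified constant $C$, again from~\cite{BMMP}. Our method comes within one vertex of the conjecture.

\begin{thm}\label{thm:cycle}
For all sufficiently large $n$, every proper edge coloring of $K_n$ has rainbow cycles of all lengths from $3$ to $n-4$. It has a rainbow cycle of length $n-3$ if and only if it is not a Maamoun--Meyniel coloring. In all cases it has a rainbow cycle of length at least $n-3$.
\end{thm}

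\section{Note on Latin squares}

A 1-factorization is a symmetric Latin square with constant diagonal, and rainbow paths are close relatives of partial transversals. The results of~\cite{BMMP} rest on Montgomery's proof~\cite{Mon23} that every large Latin square of order $n$ has a partial transversal of size $n-1$.

We use no theorem from these two papers, but we do borrow ideas. From~\cite{Mon23} comes the plan of fixing one color and building absorbers that exchange its edges. The moves in Section~\ref{sec:hex} are modeled on the `addition structure' of that paper. We find the exchanges with Janzer's method of counting homomorphic cycles~\cite{Jan}, in the weighted form of~\cite{JS,KLLT}; Janzer's work also supplies the gadgets in~\cite{BMMP}. Our own contribution is mainly the treatment of the last vertex. We show that a choice between two positions for one end of the path is enough to finish (Lemma~\ref{lem:feasible}), and that a single deviation from the Maamoun--Meyniel coloring provides such a choice (Lemma~\ref{lem:fork1}).

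\section{Structure of the paper}

Chapter 2 shows how to extend a path with two possible ends to a Hamiltonian rainbow path or cycle. Chapter 3 finds such paths and deduces Theorems~\ref{thm:path} and~\ref{thm:cycle}. Chapter 4 lists what remains open.

\section{Notation}

All colorings are proper, and $c(u,v)$ is the color of the edge $\{u,v\}$. Paths are written as sequences of vertices and may consist of a single vertex. The \emph{length} of a path or cycle is its number of edges. A \emph{path forest} is a union of vertex-disjoint paths.

Vertices and colors are both called \emph{elements}, and $S(H)$ is the set of vertices and colors of a graph $H$. For a color $a$ and a vertex $v$, we write $av$ for the vertex joined to $v$ by an edge of color $a$, if there is one. A statement about $av$ includes the assertion that it exists.

We assume throughout that $n$ is large. Estimates with $o(\cdot)$, $O(\cdot)$ and $\Omega(\cdot)$ are uniform in the vertices and colors involved. Random choices are uniform and independent unless we say otherwise.

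\chapter{Extending Forks}

\section{Introduction}

\begin{define}[Fork]
A \emph{fork} is a pair $(F_1,F_2)$ of rainbow paths with the same vertex set and the same start vertex $z$, but with different end vertices $z_1$ and $z_2$.
\end{define}

\begin{define}[Full graph]
A colored graph on $n$ vertices is \emph{full} if every vertex has degree $(1-o(1))n$ and every color that it uses appears on $(1/2-o(1))n$ edges.
\end{define}

Formally, fullness is a property of a sequence of graphs with $n\to\infty$. This chapter is devoted to the following theorem.

\begin{thm}\label{thm:core}
In some colored graph, let $(F_1,F_2)$ be a fork, and let $G$ be a full subgraph on $n$ vertices whose only elements in common with $F_1\cup F_2$ are $z,z_1,z_2$.
\begin{enumerate}
\item[(a)] If $G$ uses exactly $n-3$ colors, then $G\cup F_1\cup F_2$ has a Hamiltonian rainbow path.
\item[(b)] If $G$ uses exactly $n$ colors, then $G\cup F_1\cup F_2$ has a Hamiltonian rainbow cycle.
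\end{enumerate}
\end{thm}

The proof has three steps.
\begin{enumerate}
\item We build a short absorbing path. It can release colors in groups of three, and it can take in or release certain paths of length two, called links.
\item We cover the rest of $G$ by a rainbow forest of few paths.
\item We join these paths one at a time, using links and released colors. The released colors not needed for a join are spent on prolonging other ends.
\end{enumerate}
In the last join only two other ends are left, and they may be forced to run into each other. This is what happens in a Maamoun--Meyniel coloring. A fork offers two positions for one of these ends, and we will see that they cannot both fail.

\section{Preliminaries}

Let $G$ be as in Theorem~\ref{thm:core}. All vertices and colors in this chapter belong to $G$ unless stated otherwise. Note that $G$ has $n-O(1)$ colors.

A random object, which may sometimes be undefined, is \emph{nearly uniform} if its distribution has total variation distance $o(1)$ from the uniform one. For a fixed vertex $v$ and a fixed color $a$, the maps
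\[ b\mapsto bv,\qquad u\mapsto c(u,v),\qquad u\mapsto au \]
are injective and are defined for all but $o(n)$ arguments. Hence they preserve near uniformity.

During a construction, an element is \emph{fresh} if it has not occurred so far. Any two vertices $u\neq v$ have $(1-o(1))n$ common neighbors. So, as long as only $o(n)$ elements are to be avoided, there is a path $(u,w,v)$ whose middle vertex and two colors are fresh. We call it a \emph{connector} and denote it by $u\sim v$.

Besides the inequalities of Chernoff and McDiarmid, we need two known results. The first is a special case of a theorem of Molloy and Reed.

\begin{thm}[\cite{MR}]\label{thm:MR}
Let $\Delta$ be large. If a $3$-uniform hypergraph has maximum degree at most $\Delta$ and any two of its edges share at most one vertex, then its edges can be partitioned into at most $\Delta+\Delta^{3/4}$ matchings.
\end{thm}

\begin{thm}[Montgomery~\cite{Mon19}]\label{thm:template}
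For every large $h$ there is a bipartite graph of maximum degree at most $100$, with classes $I$ and $Y\cup Z$, where $|I|=3h$, $|Y|=|Z|=2h$ and $Y\cap Z=\emptyset$, such that for every $Z'\subseteq Z$ of size $h$ there is a perfect matching between $I$ and $Y\cup Z'$.
\end{thm}

Theorem~\ref{thm:MR} takes care of the second step.

\begin{lemma}\label{lem:forest}
A full graph $H$ with $N$ vertices and $N$ colors has a spanning rainbow path forest with $O(N^{7/8})$ components.
\end{lemma}
\begin{proof}
We first find edge weights $w(e)=(2+o(1))/N$ that sum to $2$ at each vertex and to $1$ on each color. Consider the space of real functions $f$ on $S(H)$ whose mean on the vertices is twice their mean $\mu(f)$ on the colors, with the maximum norm. For an edge weighting $w$, let $\Lambda w$ record the total weight at each vertex and color. Then $\Lambda w$ lies in this space. Conversely, for $f$ in the space, define the edge weighting
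\[ (\Phi f)(\{u,v\})=\frac{f(u)+f(v)+2f(c(u,v))-4\mu(f)}{N}. \]
Write $\mu=\mu(f)$. Since $H$ is full, up to an error of $o(\|f\|)$ the function $\Lambda\Phi f$ equals $f(u)+2\mu+2\mu-4\mu$ at a vertex $u$, and $2\mu+f(a)-2\mu$ at a color $a$. So $\Lambda\Phi$ is within $o(1)$ of the identity in operator norm. It is therefore invertible, and its inverse is also within $o(1)$ of the identity. Let $g$ be $2$ on vertices and $1$ on colors. As $\Phi g$ is the constant $2/N$, the weighting $w=\Phi(\Lambda\Phi)^{-1}g$ is as required.

Now let $L=\lceil N^{1/8}\rceil$ and $D=2N/(3L)$. Give each vertex a random level in $\{1,\dots,L\}$, and retain each edge $e$ with probability $Nw(e)/3$. Form a hypergraph on the colors and two copies $v^+,v^-$ of each vertex $v$, with an edge $\{u^+,v^-,c(u,v)\}$ whenever $\{u,v\}$ is retained and $v$ is one level above $u$. Two such edges share at most one point.

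Given the level of $v$, the degrees of $v^+$ and $v^-$ are sums of independent indicators with mean at most $D$. A color class is a matching, so the degree of a color is also such a sum, with mean $(1-1/L)D$. By Chernoff's inequality, there is an outcome in which all degrees are at most $(1+1/L)D$ and all colors have degree at least $(1-2/L)D$. Since $D^{-1/4}\leq 1/L$, Theorem~\ref{thm:MR} gives a matching of size $(1-O(1/L))N$. It corresponds to a rainbow subgraph of $H$ in which each vertex has at most one neighbor above it and at most one below it. This is a path forest with $O(N/L)$ components.
\end{proof}

\section{Twin paths}

Two paths are \emph{twins} if they are vertex-disjoint, each is rainbow, and they have the same sequence of colors. For distinct vertices $u,u',v,v'$, we write
\[ (u,u')\approx(v,v') \]
if for every set $X$ of at most $n^{0.995}$ elements there are twins of odd length between $3$ and $10^5$, one from $u$ to $u'$ and one from $v$ to $v'$, whose colors and inner vertices avoid $X$. The next proof is an adaptation of the method of~\cite{Jan,JS,KLLT}.

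\begin{lemma}\label{lem:twins}
Let $r\in\{1,3\}$. There are only $o(n^{r+2})$ pairs of twins of length $r$, say from $u$ to $u'$ and from $v$ to $v'$, for which $(u,u')\not\approx(v,v')$.
\end{lemma}
\begin{proof}
Let $\Gamma$ be the multigraph whose nodes are the ordered pairs of distinct vertices, with an edge $e$ between $(u,v)$ and $(u',v')$ for each such pair of twins. Reversing both paths gives the same edge. Let $S(e)$ be the set of elements of the two paths. Let $X(e)$ be the union of $S(e)$ and a set witnessing $(u,u')\not\approx(v,v')$.

Suppose that $\Gamma$ has at least $n^{r+2}/\log n$ edges. Passing to a subgraph, we may assume that its minimum degree is at least $n^r/\log n$. An edge $e$ at a node $p$ is determined by its $r$ colors. If $S(e)\setminus p$ contains a given element in a given position, then one of these colors is determined by the earlier ones. Hence each element lies in $S(e)\setminus p$ for only $O(n^{r-1})$ edges $e$ at $p$.

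Let $M$ be the transition matrix of the simple random walk on $\Gamma$, and let $\tau_k$ be the trace of $M^{2k}$. The eigenvalues of $M$ lie in $[-1,1]$ and include $1$, so $1\leq\tau_k\leq n^2$. We can therefore fix $k$ with $2\leq k\leq 2001$ and
\[ \tau_{k-1}\leq n^{0.001}\tau_k. \]
Give a closed walk $(p_0,e_1,p_1,\dots,e_{2k},p_{2k}=p_0)$ the weight $\prod_{i=1}^{2k}1/\deg(p_i)$. The total weight is $\tau_k$. Call the walk \emph{spoiled} if
\begin{equation}\label{eq:spoiled}
S(e_{k+1})\setminus p_k\quad\text{meets}\quad X(e_1)\cup\dots\cup X(e_k).
\end{equation}
Let $Q(p,q,q')$ be the probability that the random walk from $p$ has $p_k=q$ and $p_{k+1}=q'$ and satisfies~\eqref{eq:spoiled}. By the previous paragraph, for some $\theta=O(n^{-0.005}\log n)$ we have
\[ \sum_{q'}Q(p,q,q')\leq\theta M^k(p,q). \]
The spoiled walks have total weight $\sum_{p,q,q'}Q(p,q,q')M^{k-1}(q',p)$. Let $\lambda=n^{0.002}$. The terms with $M^{k-1}(q',p)\leq\lambda M^k(q,p)$ contribute at most $\lambda\theta\tau_k$. By reversibility, each other term is at most
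\begin{align*}
M^k(p,q)M(q,q')M^{k-1}(q',p)&=M^{k-1}(p,q')M(q',q)M^k(q,p)\\
&\leq\lambda^{-1}M^{k-1}(p,q')M(q',q)M^{k-1}(q',p),
\end{align*}
and these bounds sum to at most $\tau_{k-1}/\lambda$. So the spoiled walks have weight $o(\tau_k)$.

Weights are invariant under rotating and reversing a walk. Hence there is a closed walk none of whose $4k$ rotations and reversals is spoiled. Read its indices cyclically. For $i<j\leq i+k$ we have $S(e_j)\cap X(e_i)\subseteq p_{j-1}$. If $j\geq i+2$, this intersection is even empty, because $p_{j-1}\subseteq S(e_{j-1})\setminus p_{j-2}$. The same holds in the other direction. Thus, for $i\neq j$, the sets $S(e_j)$ and $X(e_i)$ meet only if $e_i$ and $e_j$ are consecutive, and then only in their common node.

It follows that $e_2,\dots,e_{2k}$ concatenate to twins of length $r(2k-1)$ between $p_1$ and $p_0$ whose colors and inner vertices avoid $X(e_1)$. This contradicts the choice of $X(e_1)$.
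\end{proof}

\subsection{A special color}

For a color $\sigma$, write $\bar v=\sigma v$. If the vertices $x,y$ and the colors $\sigma,a,b$ are random, then with probability $1-o(1)$ the sequences $(ax,x,\bar x,b\bar x)$ and $(ay,y,\bar y,b\bar y)$ are twins. By Lemma~\ref{lem:twins}, with probability $1-o(1)$ we have
\begin{equation}\label{eq:typical}
(x,\bar x)\approx(y,\bar y)\qquad\text{and}\qquad(ax,b\bar x)\approx(ay,b\bar y).
\end{equation}

Call a pair $\{u,v\}$ of distinct vertices \emph{bad} if $c(du,dv)=\sigma$ for more than $n/2$ colors $d$, and \emph{good} otherwise. The pair $\{z_1,z_2\}$ is bad for at most one $\sigma$. By Markov's inequality, we can now fix $\sigma$ so that $\{z_1,z_2\}$ is good and~\eqref{eq:typical} fails with probability $\xi=o(1)$ for random $x,y,a,b$. Given $u$ and $d$, at most one $v$ satisfies $c(du,dv)=\sigma$. Hence
\begin{equation}\label{eq:bad}
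\text{every vertex lies in at most one bad pair.}
\end{equation}

An edge of color $\sigma$ is \emph{typical} if, for each of its endpoints $x$, condition~\eqref{eq:typical} fails with probability at most $\sqrt\xi$ for random $y,a,b$. The typical edges form a matching that covers all but $o(n)$ vertices. A \emph{link} on a typical edge $\{x,\bar x\}$ is a path of length two from $x$ to $\bar x$.

\subsection{Absorbers}

An \emph{absorber} for a set $W$ of elements is a rainbow path $A$ with $S(A)\cap W=\emptyset$, together with a rainbow path $A^+$ that has the same ends and satisfies $S(A^+)=S(A)\cup W$. To \emph{activate} it is to replace $A$ by $A^+$.

\begin{lemma}\label{lem:absorber}
Suppose that $(u,u')\approx(v,v')$. Let $Q$ and $R$ be vertex-disjoint paths of bounded length, from $u$ to $u'$ and from $v$ to $v'$, such that $Q\cup R$ is rainbow. Then $S(Q\cup R)\setminus\{u,u'\}$ has an absorber $A$ of bounded length such that $S(A)\setminus\{u,u'\}$ avoids any given set of $O(n^{0.99})$ elements.
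\end{lemma}
\begin{proof}
We use a standard zigzag construction (compare~\cite{Mon19}). Suppose that a cycle is cut into $2m$ segments at vertices $w_i$, indexed by $\Z/2m\Z$ in cyclic order. The segments fall into two alternating classes. Add connectors $w_i\sim w_{-i}$ for $0<i<m$. Together with either class, they form a path from $w_0$ to $w_m$. It visits the cut points in the order $w_0,w_1,w_{-1},w_{-2},w_2,\dots$ or in the mirror image of this order.

Take twins $U=(u_0,\dots,u_\ell)$ from $u$ to $u'$ and $U'=(v_0,\dots,v_\ell)$ from $v$ to $v'$, with $\ell$ odd and $3\leq\ell\leq10^5$, whose colors and inner vertices avoid $S(Q\cup R)$ and the given set. Number the edges of each from $1$ to $\ell$. Cut the cycle $U\cup Q$ at $u_0,\dots,u_\ell$, and cut the cycle $U'\cup R$ at $v_1,\dots,v_{\ell-1}$. Apply the zigzag construction to both cycles, and join the two results by one more connector. All connectors are chosen to avoid the given set.

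For $A$, use the odd edges of $U$ and the even edges of $U'$. For $A^+$, use the other two classes. These consist of $Q$, the even edges of $U$, the odd edges of $U'$, and $R$. Both paths contain all cut points and connectors, and both use each color of $U$ exactly once. The additional elements of $A^+$ are those of $Q\cup R$ other than $u$ and $u'$.
\end{proof}

\section{Hexagons and moves}\label{sec:hex}

\begin{define}[Hexagon]
A \emph{hexagon} is a labeled cycle $T=(u_1,\bar u_1,u_2,\bar u_2,u_3,\bar u_3,u_1)$ in which the edges $\{u_i,\bar u_i\}$ are typical and
\[ a_1=c(\bar u_1,u_2),\qquad a_2=c(\bar u_2,u_3),\qquad a_3=c(\bar u_3,u_1) \]
are distinct. We call $a_1,a_2,a_3$ the \emph{colors of $T$}, and we put $S^*(T)=S(T)\setminus\{\sigma\}$.
\end{define}

Almost every triple $(u_1,u_2,u_3)$ defines a hexagon, so there are $(1-o(1))n^3$ hexagons. A hexagon is determined by any one of its vertices and any two of its colors, if their positions are known. This has two consequences. First, prescribing one element of $S^*(T)$ leaves $O(n^2)$ hexagons, and prescribing two colors leaves $O(n)$. Second, a nearly uniform triple consisting of a vertex and two colors, in any given positions, defines a nearly uniform hexagon, and conversely.

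We write $v*a=\overline{av}$. This is the vertex reached from $v$ along an edge of color $a$ followed by a link. If $a\neq\sigma$, then $v$ and $v*a$ do not lie on the same edge of color $\sigma$.

We now define two kinds of \emph{tasks}. Let $(T,T')$ be a pair of hexagons, with colors $a_1,a_2,a_3$ and $b_1,b_2,b_3$.
\begin{itemize}
\item A \emph{merging task} is a tuple $(x,y,s,t)$ of vertices, not necessarily distinct. The \emph{stops} of $(T,T')$ are
\[ w_1=x*a_1,\quad w_2=s*a_2,\quad w_3=w_2*b_2,\quad w_4=w_3*a_3,\quad w_5=t*b_3, \]
and $(T,T')$ is a \emph{candidate} if $w_1=b_1y$.
\item A \emph{closing task} is a tuple $(x,y,d)$ of two vertices and a color $d\neq\sigma$. The \emph{stops} are
\[ w_1=x*a_1,\quad w_2=w_1*d,\quad w_3=w_2*a_2,\quad w_4=w_3*b_1, \]
and $(T,T')$ is a \emph{candidate} if $w_4=b_2y$.
\end{itemize}
The edges $\{w_i,\bar w_i\}$ are the \emph{stop edges}. A candidate is a \emph{solution} if all its stop edges exist and are typical, and if they and the sets $S^*(T)$ and $S^*(T')$ are pairwise disjoint. The union of all these sets is the \emph{support} of the solution. A task is \emph{feasible} if it has at least $n^5/10$ solutions.

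Once links are placed on its stop edges, a solution describes a \emph{move}. A merging move joins $x$ to $y$ through one link, attaches a path through three links at $s$, and attaches a path through one link at $t$. Outside the links, it uses each of the six colors once. A closing move joins $x$ to $y$ through four links, using the colors $a_1,d,a_2,b_1,b_2$.

\begin{proposition}\label{prop:spread}
For every task, each hexagon belongs to $O(n^2)$ candidates, and each vertex lies on a stop edge of $O(n^4)$ candidates.
\end{proposition}
\begin{proof}
In a candidate for a merging task, each of $a_1,b_1$ determines the other. This gives the first claim. Prescribing $w_1$, $w_2$ or $w_5$ prescribes a color, which leaves $O(n^2)$ choices for one hexagon and then $O(n^2)$ for the other. If $w_3$ or $w_4$ is prescribed, then $T$ determines $b_1$ and $b_2$, which leaves $O(n)$ choices for $T'$.

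In a candidate for a closing task, $w_3$ is determined by $T$ and also by $T'$. Given $w_3$, each of $a_1,a_2$ determines the other, and so does each of $b_1,b_2$. This leaves $O(n^2)$ choices for each hexagon, which proves the first claim, and the second for $w_3$. Finally, each of $w_1,w_2$ determines $a_1$, and $w_4$ determines $b_2$.
\end{proof}

The next lemma is the reason why two possible ends suffice.

\begin{lemma}\label{lem:feasible}
\leavevmode
\begin{enumerate}
\item[(a)] If $\{x,y\}$ and $\{t_1,t_2\}$ are good pairs and $s$ is any vertex, then at least one of the merging tasks $(x,y,s,t_1)$ and $(x,y,s,t_2)$ is feasible.
\item[(b)] If $y_1\neq y_2$, then at least one of any two closing tasks $(x,y_1,d)$ and $(x,y_2,d)$ is feasible.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) The two tasks have the same candidates. Choose $a_1,a_2,b_2$ and the first vertices of $T$ and $T'$ at random, and put $b_1=c(x*a_1,y)$. There are $(1+o(1))n^5$ outcomes, and each candidate arises from exactly one. The pair $(b_1,b_2)$ is nearly uniform, so each of $T,T'$ is a nearly uniform hexagon. Each stop is nearly uniform as well; for $w_4$, fix $T$ and vary $b_2$. So with probability $1-o(1)$ we get a candidate whose stop edges, for both tasks, exist and are typical.

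Next we examine disjointness, for either task. A candidate is determined by five coordinates: one of $a_1,b_1$; one of $a_2,a_3$; one of $b_2,b_3$; one vertex of $T$; and one vertex of $T'$. For a suitable choice of coordinates, each of the following coincidences leaves $O(1)$ values for one coordinate once the other four are fixed. Hence each occurs for only $O(n^4)$ candidates.
\begin{itemize}
\item A vertex of $T$ equals a vertex of $T'$, or $a_i=b_j$ with $(i,j)\neq(1,1)$. Here both sides can be taken as coordinates.
\item A vertex of $T$ or $T'$ lies on the stop edge of $w_1$, $w_2$, $w_3$ or $w_5$. Each of these stops is a function of $(a_1,a_2,b_2)$ or of $b_3$, and the vertex can be taken as a further coordinate.
\item Two of $w_1,w_2,w_3,w_5$ have the same stop edge. The stops $w_1,w_2,w_5$ are injective functions of $a_1,a_2,b_3$ respectively. The stop $w_3$ is an injective function of $b_2$ when $T$ is fixed (which fixes $w_1$ and $w_2$), and of $a_2$ when $T'$ is fixed (which fixes $w_5$).
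\item The stop edge of $w_4$ contains $w_1$, $w_2$, or a vertex of $T$ or $T'$. For fixed $T$, the stop $w_4$ is an injective function of $b_2$ and does not depend on the vertex coordinate of $T'$.
\end{itemize}
The stop edges of $w_3$ and $w_4$ differ because $a_3\neq\sigma$. Just two coincidences are left: $a_1=b_1$, and $w_4$ and $w_5$ having the same stop edge.

If $a_1=b_1$, then $c(b_1x,b_1y)=\sigma$. This holds for at most $n/2$ values of $b_1$. The stop $w_4$ is the same in both tasks. So if the second coincidence occurs in both, then the distinct vertices $b_3t_1$ and $b_3t_2$ lie on the stop edge of $w_4$, and $c(b_3t_1,b_3t_2)=\sigma$. This holds for at most $n/2$ values of $b_3$. As $T'$ is nearly uniform, so is $(b_1,b_3)$. Therefore, with probability at least $1/4-o(1)$, we get a solution of at least one task. One of the tasks thus has at least $(1/8-o(1))n^5$ solutions.

(b) Fix $y\in\{y_1,y_2\}$. Choose $a_1,a_2,b_1$ and the first vertices of $T$ and $T'$ at random, and put $b_2=c(w_4,y)$. Each stop is nearly uniform. Since $w_3$ is independent of $b_1$, the pair $(b_1,b_2)$ is nearly uniform too. As before, we get $(1-o(1))n^5$ candidates with typical stop edges.

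The stops depend only on $a_1,a_2,b_1$, and any vertex of $T$ and any vertex of $T'$ can serve as the other two coordinates. So coincidences involving a vertex of a hexagon occur for $O(n^4)$ candidates. The stop edges of $w_1$ and $w_2$ differ because $d\neq\sigma$. If $w_3$ or $w_4$ lies on an earlier stop edge, then $a_2$ or $b_1$, respectively, has $O(1)$ possible values given the earlier colors. Given $T$, each of $b_1,b_2$ determines the other, so one of them is a color of $T$ for only $O(n^4)$ candidates. In the same way, $a_1$ or $a_2$ is a color of $T'$ for only $O(n^4)$ candidates.

The only coincidence left is $a_3=b_3$. In total, at most $(1+o(1))n^5$ pairs of hexagons have $a_3=b_3$. No pair is a candidate for both tasks, because $y=b_2w_4$. Hence the two tasks together have at least $(2-o(1))n^5-(1+o(1))n^5$ solutions, and one of them is feasible.
\end{proof}

\section{The absorbing path}

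Let $\rho=n^{-0.01}$. We first select a small supply of hexagons and typical edges that serves all feasible tasks.

\begin{lemma}\label{lem:reservoir}
There are a set $\cT$ of at most $\rho n$ hexagons and a set $\cE$ of $(5+o(1))\rho n$ typical edges with the following properties.
\begin{enumerate}
\item[(R1)] The sets $S^*(T)$ for $T\in\cT$, the edges in $\cE$, and $\{z,z_1,z_2\}$ are pairwise disjoint.
\item[(R2)] Every feasible task has $\Omega(n^{0.93})$ solutions with pairwise disjoint supports whose hexagons are in $\cT$ and whose stop edges are in $\cE$.
\item[(R3)] For every color $d\neq\sigma$ there are $\Omega(n^{0.98})$ disjoint pairs of edges in $\cE$ such that the two edges of each pair are joined by an edge of color $d$.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose $m=\lfloor\rho n\rfloor$ random hexagons $T_1,\dots,T_m$, and fix a feasible task. Call a pair of indices $i<j$ \emph{clean} if $(T_i,T_j)$ is a solution whose support avoids $S^*(T_l)$ for all $l\neq i,j$. Let $\nu$ be the largest number of clean pairs with pairwise disjoint supports.

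A given pair $(T_i,T_j)$ is a solution with probability at least $1/(10n)$. Condition on such values of $T_i$ and $T_j$. Using Proposition~\ref{prop:spread}, we see that
\begin{itemize}
\item some other $S^*(T_l)$ meets the support with probability $O(m/n)$;
\item some pair with exactly one index in $\{i,j\}$ is a solution with probability $O(m/n)$;
\item some pair with no index in $\{i,j\}$ is a solution with a stop edge meeting the support with probability $O(m^2/n^2)$.
\end{itemize}
If none of this happens, then the pair is clean and its support avoids that of every other clean pair. So $\nu$ has expectation $\Omega(m^2/n)=\Omega(\rho^2n)$.

Changing one hexagon changes $\nu$ by at most $10$. Indeed, in a family with disjoint supports, at most one pair uses the old hexagon and at most nine supports meet the new one. By McDiarmid's inequality, $\nu$ is below half its expectation with probability $\exp(-\Omega(\rho^3n))$. There are $O(n^4)$ tasks, so we can fix the hexagons such that $\nu=\Omega(\rho^2n)$ for every feasible task. Let $\cT$ consist of those $T_i$ for which $S^*(T_i)$ avoids all other $S^*(T_l)$.

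Call a typical edge \emph{available} if it avoids all the $T_l$. There are $(1/2-o(1))n$ available edges, and they include the stop edges of all clean pairs. Put each into $\cE$ independently with probability $10\rho$. For a feasible task, each of its $\nu$ disjoint solutions has all its stop edges in $\cE$ with probability at least $\rho^5$, independently of the others. A color $d\neq\sigma$ defines a loopless multigraph on the available edges, with $(1/2-o(1))n$ edges and maximum degree at most two. This has a matching of size $\Omega(n)$, and each of its pairs lies in $\cE$ independently with probability $100\rho^2$.

By Chernoff's inequality and a union bound, some outcome satisfies (R2) and (R3) and has $|\cE|=(5+o(1))\rho n$. To get (R1), discard the at most three members of $\cT\cup\cE$ that contain $z$, $z_1$ or $z_2$.
\end{proof}

Fix $\cT$ and $\cE$, and let $h=|\cE|$. From now on, $\sigma$ and the elements in (R1) are not fresh. Using connectors, place a link $L_e$ on every $e\in\cE$. For every $T=(u_1,\bar u_1,u_2,\bar u_2,u_3,\bar u_3,u_1)$ in $\cT$, use~\eqref{eq:typical} to choose a typical edge $\{y,\bar y\}$ with fresh endpoints such that $(u_1,\bar u_1)\approx(y,\bar y)$. Place links on $\{u_2,\bar u_2\}$, $\{u_3,\bar u_3\}$ and $\{y,\bar y\}$, again using connectors. These three links \emph{belong to} $T$. Let $W(T)$ consist of their elements and the three colors of $T$.

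We call the links placed so far \emph{flexible}. There are $h+3|\cT|\leq 2h$ of them.

\begin{lemma}\label{lem:path}
There is a set $B$ of $O(\rho n)$ elements, containing $\sigma$, $z$ and another vertex $z'$, and avoiding $z_1$, $z_2$, the flexible links and all $W(T)$, with the following property. Let $\cT'\subseteq\cT$, and let $\cL$ be a set of exactly $h$ flexible links, none of which belongs to a hexagon in $\cT'$. Then $G$ has a rainbow path $A(\cT',\cL)$ from $z$ to $z'$ whose set of elements is
\[ B\cup\bigcup_{T\in\cT'}W(T)\cup\bigcup_{L\in\cL}S(L). \]
\end{lemma}
\begin{proof}
We make $O(\rho n)$ choices of bounded size, so Lemma~\ref{lem:absorber} can always be applied with fresh elements.

For $T\in\cT$, let $Q$ be the path from $u_1$ to $\bar u_1$ that goes the long way around $T$, with links in place of $\{u_2,\bar u_2\}$ and $\{u_3,\bar u_3\}$. Let $R$ be the third link belonging to $T$. Lemma~\ref{lem:absorber} gives an absorber for $W(T)$.

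Next take the graph from Theorem~\ref{thm:template}. Identify the flexible links with distinct members of $Z$, and delete the other members of $Z$. Identify $Y$ with $2h$ further links made of fresh elements. Consider each $i\in I$ in turn. Let its neighbors be the links $L_1,\dots,L_k$, where $k\leq100$ and $L_j$ has ends $x_j,\bar x_j$. For random $y,a,b$, with probability $1-o(1)$ we have
\[ (ax_j,b\bar x_j)\approx(ay,b\bar y)\qquad\text{for all }j, \]
and the elements $a,b,ay,b\bar y,ax_1,b\bar x_1,\dots,ax_k,b\bar x_k$ are fresh and distinct. Fix such a choice, let $R_i$ be a connector $ay\sim b\bar y$, and put $W_i=\{a,b\}\cup S(R_i)$. For each $j$, apply Lemma~\ref{lem:absorber} with $R=R_i$, and with $Q$ the path from $ax_j$ through $L_j$ to $b\bar x_j$. This gives an absorber for $W_i\cup S(L_j)$, which we assign to the edge between $i$ and $L_j$.

The absorbers, before activation, have pairwise disjoint sets of elements. Use connectors to string them together, along with one edge of color $\sigma$ with fresh endpoints, into a rainbow path from $z$ to a fresh vertex $z'$. Let $B$ consist of the elements of this path, of all $W_i$, and of the links in $Y$.

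Given $\cT'$ and $\cL$, take a perfect matching between $I$ and $Y\cup\cL$. Activate the absorbers assigned to its edges and the absorbers for $W(T)$ with $T\in\cT'$. The absorbed sets are pairwise disjoint, and the resulting path has exactly the required elements.
\end{proof}

\section{Joining the paths}

\begin{proof}[Proof of Theorem~\ref{thm:core}]
Let $A_0=A(\cT,\{L_e:e\in\cE\})$. Delete from $G$ the vertices $z_1,z_2$ and the elements of $A_0$, and in case (b) delete three more colors. Since $A_0$ has one more vertex than it has colors, what remains is a full graph with equally many vertices and colors. By Lemma~\ref{lem:forest}, it has a spanning rainbow forest of $q$ paths, where $1\leq q=O(n^{7/8})$. Let $r$ be the number of colors of $G$ that appear neither in this forest nor on $A_0$. Then $r=q$ in case (a) and $r=q+3$ in case (b). None of these colors is $\sigma$.

Now put $A_0$ aside and represent it by a placeholder, an uncolored edge from $z$ to $z'$. We maintain a family of vertex-disjoint paths called \emph{pieces}. At first these are the $q$ paths of the forest and the path $P$ formed by $F_1$ and the placeholder. One end of $P$ is $z_1$, and we call the other its \emph{free end}.

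We will add only $O(n^{7/8})$ links $L_e$ to the pieces, and use the colors of only $O(n^{7/8})$ hexagons in $\cT$. Since $7/8<0.93$, property (R2) lets us perform a move for any feasible task with links and hexagons that have not been used before.

\emph{Step 1.} For each of the $r$ missing colors, use (R3) to join two unused links $L_e$ by an edge of that color. This creates $r$ new pieces. Call one of them $P^*$.

\emph{Step 2.} Suppose that there is a piece other than $P$ and $P^*$. Let $y$ and $s$ be its ends, with $y=s$ if it is a single vertex. The vertex $y$, the free end of $P$ and the two ends of $P^*$ are four distinct vertices. By~\eqref{eq:bad}, they can be split into two good pairs $\{x,y\}$ and $\{t_1,t_2\}$. By Lemma~\ref{lem:feasible}(a), one of the tasks $(x,y,s,t_i)$ is feasible, and we perform a move for it. This joins the piece to $P$ or $P^*$ and prolongs two ends other than $z_1$. The enlarged pieces keep the names $P$ and $P^*$. Repeat this until only $P$ and $P^*$ are left.

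\emph{Step 3.} Let $x$ be the free end of $P$. By~\eqref{eq:bad}, we can name the ends of $P^*$ as $y$ and $s$ so that $\{x,y\}$ is good. The pair $\{z_1,z_2\}$ is good by the choice of $\sigma$. So $(x,y,s,z_i)$ is feasible for some $i$.

In case (a), replace $F_1$ by $F_i$, so that $P$ ends in $z_i$, and perform a move for this task. The result is a single path.

In case (b), perform a move for this task, but leave out the edge and the link that it would attach at $z_i$. The result is a single path from some vertex $x'$ to $z_1$, and the color $d=b_3$ of this move is still unused. By Lemma~\ref{lem:feasible}(b), the closing task $(x',z_j,d)$ is feasible for some $j$. Replace $F_1$ by $F_j$ and perform a closing move. The result is a cycle.

\emph{Step 4.} We have made $q+r$ merging moves. In case (a) we have used $4q$ hexagons and $2q+5\cdot2q=12q$ links. In case (b) we have used $2(2q+3)+2=4q+8$ hexagons and
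\[ 2(q+3)+5(2q+3)-1+4=12q+24 \]
links. In both cases we have used three times as many links as hexagons.

Let $\cT'$ be the set of unused hexagons in $\cT$. Let $\cL$ consist of the unused links $L_e$ and the links belonging to used hexagons. By the count above, $|\cL|=h$. Replace the placeholder by $A(\cT',\cL)$. The elements of this path are exactly those of $A_0$, minus the elements of the used links $L_e$ and the colors of the used hexagons. Hence every vertex now occurs exactly once, and every color at most once.
\end{proof}

\chapter{Rainbow Paths and Cycles in Complete Graphs}

\section{Introduction}

We return to a proper edge coloring of $K_n$. To apply Theorem~\ref{thm:core}, we need a fork on some number $f$ of vertices that leaves $n-f$ large color classes untouched. With a color to spare, one of the rotations used in~\cite{GyM,GeM} gives a fork. In a 1-factorization there is no spare color, so the two paths must use the same colors. Colorings that are far from 1-factorizations are covered by a theorem of Montgomery, Pokrovskiy and Sudakov, which we state in a weakened form.

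\begin{thm}[\cite{MPS}]\label{thm:MPS}
There is an $\alpha>0$ such that the following holds whenever $n^{-\alpha}/\alpha\leq\epsilon<1$. If at most $(1-\epsilon)n$ colors of a properly edge colored $K_n$ appear on more than $(1-\epsilon)n/2$ edges, then there is a Hamiltonian rainbow cycle.
\end{thm}

Let $\epsilon=1/\log n$. A color is \emph{large} if it appears on at least $(1-2\epsilon)n/2$ edges. A vertex is \emph{exceptional} if more than $\sqrt\epsilon\,n$ of its edges have colors that are not large. A fork on $f$ vertices is \emph{suitable} if
\begin{itemize}
\item $f=o(n)$,
\item it contains all exceptional vertices, but $z,z_1,z_2$ are not exceptional, and
\item at least $n-f$ large colors appear on neither of its paths.
\end{itemize}
In this chapter, connectors are taken in $K_n$.

\section{Two lemmas on forks}

\begin{lemma}\label{lem:fork1}
Every 1-factorization of $K_n$ that is not a Maamoun--Meyniel coloring has a suitable fork.
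\end{lemma}
\begin{proof}
All $n-1$ colors are large and no vertex is exceptional. So it suffices to find a fork of bounded size whose two paths use the same colors. We regard each color $a$ as the permutation $v\mapsto av$, an involution without fixed points.

Suppose first that $abd=dba$ for all colors $a,b,d$. Let $H$ be the group generated by the products of two colors. For any four colors,
\[ (ab)(de)=(dba)e=d(bae)=d(eab)=(de)(ab), \]
so $H$ is abelian. Any two vertices are joined by a path of length two, so $H$ is transitive, and hence it acts regularly. Fix a vertex $o$ and identify each $g\in H$ with the vertex $go$. Since $a(de)a=(eda)a=(de)^{-1}$, we have $ag=g^{-1}a$ for every color $a$ and every $g\in H$. In additive notation, this says that $av=ao-v$. So $\{u,v\}$ has color $a$ if and only if $u+v=ao$. The $n-1$ vertices $ao$ are exactly the nonzero elements of $H$. As no color has a fixed point, none of them is of the form $2v$. Thus $2v=0$ for all $v$, and we have a Maamoun--Meyniel coloring, contrary to our assumption.

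Hence $abd\neq dba$ for some colors $a,b,d$, which are necessarily distinct. Equivalently, $(dba)^2$ is not the identity. So there is a walk $(v_0,\dots,v_6)$ with colors $a,b,d,a,b,d$ and $v_0\neq v_6$.

We check which of its vertices can coincide. Clearly $v_i\neq v_{i+1}$ and $v_i\neq v_{i+2}$. If $v_i=v_{i+3}$ for one $i$, then this holds for all $i\leq3$, because the colors have period three; this would give $v_0=v_6$. If $v_i=v_{i+4}$, then $v_{i+1}=v_{i+3}$, because $\{v_i,v_{i+1}\}$ and $\{v_{i+3},v_{i+4}\}$ have the same color; this is impossible. Finally, $v_0=v_5$ and $v_1=v_6$ cannot both hold, as $a\neq d$. Reversing the walk if necessary, we may assume that the only possible coincidence is $v_0=v_5$.

Choose connectors $v_2\sim v_4$, $v_3\sim v_6$ and $v_0\sim v_5$, where the last is a single vertex if $v_0=v_5$. Then
\begin{align*}
F_1&=(v_1,\,v_0\sim v_5,\,v_4\sim v_2,\,v_3\sim v_6),\\
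F_2&=(v_1,\,v_2\sim v_4,\,v_3\sim v_6,\,v_5\sim v_0)
\end{align*}
are paths on the same vertices, with the same start and different ends. Outside the connectors, each uses $a$, $b$ and $d$ once.
\end{proof}

\begin{lemma}\label{lem:fork2}
If a coloring of $K_n$ uses at least $n$ colors, and at least $(1-2\epsilon)n$ of them are large, then it has a suitable fork.
\end{lemma}
\begin{proof}
Let the number of large colors be $n-s$, so that $s\leq2\epsilon n$. We first find a rainbow path forest on $o(n)$ vertices with at least $s$ colors that are not large. We may assume that $s\geq1$.

Call a color, and its edges, \emph{rare} if it has fewer than $n/100$ edges. Let $s'$ be the number of colors that are neither large nor rare, and put $t=s-s'$. It is enough to find a rainbow path forest of $\max(t,0)$ rare edges, since $\min(s,s')$ disjoint edges with distinct intermediate colors can then be added greedily. Exactly $n-t$ colors are not rare. If $t\leq0$ there is nothing to do. If $t=1$, a rare edge exists because there are at least $n$ colors. So let $t\geq2$, and note that every vertex has at least $t-1$ rare edges.

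\begin{enumerate}
\item[Case 1.] At least $t/2$ vertices have at least $n/100$ rare edges each. Then we greedily make $\lceil t/2\rceil$ of them the centers of disjoint paths of length two, with distinct rare colors throughout.
\item[Case 2.] There are at most $(t-1)/2$ such vertices. After deleting them, every vertex still has at least $(t-1)/2\geq t/4$ rare edges, so at least $tn/10$ rare edges remain. Each shares a vertex or a color with at most $3n/100$ of them. So we can greedily choose a rainbow matching of $t$ rare edges.
\end{enumerate}

At most $2\epsilon n^2$ edges have colors that are not large, so there are at most $4\sqrt\epsilon\,n$ exceptional vertices. Use connectors to join the forest and the remaining exceptional vertices into a rainbow path $(z,\dots,w)$ on $o(n)$ vertices, where $z$ is not exceptional. Choose fresh non-exceptional vertices $z_1,z_2$ such that the triangle on $w,z_1,z_2$ has fresh colors. Put
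\[ F_1=(z,\dots,w,z_2,z_1)\qquad\text{and}\qquad F_2=(z,\dots,w,z_1,z_2). \]
If this fork has $f$ vertices, then it uses $f$ colors in all, and at most $f-s$ of them are large. So at least $n-f$ large colors are unused.
\end{proof}

\section{Proofs of the main theorems}

\begin{proof}[Proof of Theorems~\ref{thm:path} and~\ref{thm:cycle}]
Consider a coloring that is not a Maamoun--Meyniel coloring. We look for a Hamiltonian rainbow path and, separately, for a rainbow cycle of length $n-3$. In the first case we are done if Theorem~\ref{thm:MPS} applies to $K_n$, and in the second if it applies to a complete subgraph on $n-3$ vertices. So in either case we may assume that at least $(1-2\epsilon)n$ colors are large. Lemma~\ref{lem:fork1} or Lemma~\ref{lem:fork2} then gives a suitable fork, on $f$ vertices say.

Choose exactly $n-f$ large colors that do not appear on the fork. Let $G$ consist of $z,z_1,z_2$, the vertices outside the fork, and all edges of the chosen colors between these vertices. There are at most $n/(1-2\epsilon)$ large colors, so all but $o(n)$ of them were chosen. As $G$ has no exceptional vertex, it is full. It has $n-f+3$ vertices and $n-f$ colors, so Theorem~\ref{thm:core}(a) gives a Hamiltonian rainbow path of $K_n$. If we first delete three vertices other than $z,z_1,z_2$ from $G$, then Theorem~\ref{thm:core}(b) gives a rainbow cycle of length $n-3$.

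Now consider a Maamoun--Meyniel coloring. We saw in Chapter 1 that it has no Hamiltonian rainbow path, so Theorem~\ref{thm:path} is proved. The colors on any cycle sum to zero, and so do all $n-1$ colors. The two colors missing from a rainbow cycle of length $n-3$ would therefore be equal, so there is no such cycle. On the other hand, view the vertex set as the field with $n$ elements, and let $g$ generate its multiplicative group. The cycle $(1,g,\dots,g^{n-2},1)$ has length $n-1$, and its colors $(1+g)g^i$ are distinct.

It remains to find, in an arbitrary coloring, a rainbow cycle of each length $\ell$ with $3\leq\ell\leq n-4$. If $\ell\leq\sqrt n$, build a rainbow path on $\ell-1$ vertices greedily and close it with a connector. Otherwise, by the first part of the proof, it suffices to find $\ell+3$ vertices that do not induce a Maamoun--Meyniel coloring. Take any set $U$ of this size. If it induces such a coloring, exchange one of its vertices for a vertex $v\notin U$. All $|U|-1$ old colors still appear. By properness, the edges from $v$ to $U$ have other colors. So the new set does not even induce a 1-factorization.
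\end{proof}

\chapter{Conclusion}

For large $n$, a longest rainbow path in a properly edge colored $K_n$ has $n-1$ vertices if the coloring is a Maamoun--Meyniel coloring, and $n$ vertices otherwise.

Some lower bound on $n$ is needed for this. On the vertex set $\Z/5\Z\cup\{\infty\}$, color $\{i,j\}$ with $i+j$ and $\{i,\infty\}$ with $2i$. The symmetry group of this 1-factorization of $K_6$ is $3$-transitive, and the path $(\infty,0,1)$ is not the beginning of any Hamiltonian rainbow path, so there is none. We have not computed the threshold that our proof gives, and it is certainly very large. In particular, we do not settle Andersen's conjecture for all $n$.

For cycles, Theorem~\ref{thm:cycle} determines the largest $\ell$ such that all lengths from $3$ to $\ell$ are guaranteed when $n$ is a large power of two, namely $\ell=n-4$. It falls one vertex short of the conjecture in~\cite{AEMM} on the longest rainbow cycle. A closing move leaves two colors unused, whereas a rainbow cycle of length $n-2$ in a 1-factorization misses only one. That color may be dictated by the coloring, and then it cannot be expected to lie in a small reserve chosen at random. A further idea seems to be needed here.

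\end{document}
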